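\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\title[The Abu-Khzam--Langston conjecture up to a quadratic error]{The Abu-Khzam--Langston Conjecture up to a Quadratic Error for Graphs of Small Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Abu-Khzam--Langston conjecture predicts a weak immersion of $K_k$ in every $k$-critical graph. If such a graph has a vertex of degree $k-1+r$, then Kempe chains give an immersion of $K_{k-r}$. We remove the linear term from this loss for graphs of independence number $o(\sqrt k)$: they contain an immersion of a clique of order $k-r^2/k-o(k)$. The main tool is a Menger-type theorem, valid in all graphs, on sets of vertices that meet every colour class of every optimal colouring.
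\end{abstract}

\maketitle

\section{Introduction}

A \emph{(weak) immersion} of a graph $H$ in a graph $G$ represents the vertices of $H$ by distinct vertices of $G$, the \emph{corners}, and the edges of $H$ by pairwise edge-disjoint paths between the corresponding corners. It is \emph{strong} if no corner is an internal vertex of one of these paths. Immersions are weak unless we say otherwise. There are two immersion analogues of Hadwiger's conjecture.

\begin{conjecture}[Lescure, Meyniel \cite{LM}]\label{conj:LM}
Every graph $G$ contains a strong immersion of $K_{\chi(G)}$.
\end{conjecture}

\begin{conjecture}[Abu-Khzam, Langston \cite{AKL}]\label{conj:AKL}
Every graph $G$ contains a weak immersion of $K_{\chi(G)}$.
\end{conjecture}

Both hold for $\chi(G)\le 7$ \cite{LM,DKMO}. Dahlke \cite{Dahlke} proved Conjecture~\ref{conj:AKL} for graphs of independence number two, and Deng and Wu \cite{DW} then proved Conjecture~\ref{conj:LM} for the same class. Fox, Pach, and Suk \cite{FPS} verified Conjecture~\ref{conj:AKL} for graphs with at most $(1.64-o(1))\chi(G)$ vertices. For larger independence numbers, Bustamante, Quiroz, Stein, and Zamora \cite{BQSZ} and Bustamante \cite{Bus} found clique immersions whose order is within a factor of about $9/4$ and $2$, respectively, of $|V(G)|/\alpha(G)$.

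In general it suffices to consider \emph{$k$-critical} graphs, that is, graphs of chromatic number $k$ that become $(k-1)$-colourable when any vertex is deleted. They have minimum degree at least $k-1$, and there are two ways of finding immersions in them. The first uses the minimum degree alone. Improving on \cite{DDFMMS,DY}, Gauthier, Le, and Wollan \cite{GLW} showed that minimum degree $7t+7$ forces an immersion of $K_t$; they also showed that chromatic number $3.54t+4$ does. Minimum degree $t-1$ is not enough, by examples of Seymour (see \cite{DDFMMS}).

The second applies when some vertex $v$ has small degree, say $k-1+r$. In a $(k-1)$-colouring of $G-v$, at least $k-1-r$ colours appear exactly once in $N(v)$. The vertices carrying them are pairwise joined by Kempe chains, and together with $v$ they are the corners of an immersion of $K_{k-r}$. For $r=0$ this argument can be found in \cite{OZ,CM}. It loses one corner for each unit of excess degree.

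In this paper, we show that the loss is only quadratic in the relative excess, provided that the independence number is not too large. For $0\le x\le 1$, let
\[
 g(x)=\tfrac12\Bigl(1-x+\sqrt{(1-x)(1+3x)}\Bigr).
\]
This function is continuous and decreasing, and $g(x)$ is the larger root of $g\cdot(g-1+x)=x(1-x)$. Substituting $1-x^2$ for $g$ in this equation shows that $g(x)\ge 1-x^2$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a $\gamma>0$ such that the following holds for all $k$ and all $x\in[0,1]$. Every $k$-critical graph $G$ with $\alpha(G)\le\gamma\sqrt k$ and $\delta(G)\le(1+x)k$ contains an immersion of $K_t$ for some
\[
 t\ \ge\ (g(x)-\varepsilon)k\ \ge\ (1-x^2-\varepsilon)k .
\]
\end{theorem}

The theorem covers every fixed independence number once $k$ is large, and it restricts the degree of only one vertex. For example, a vertex of degree at most $1.2k$ yields a clique immersion of order $0.96k$, where Kempe chains give $0.8k$. For strong immersions, we obtain almost all of the $k$ corners, and all but a proportion of about $x^2$ of the paths.

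\begin{theorem}\label{thm:strong}
For every $\varepsilon>0$ there is a $\gamma>0$ such that every graph $G$ as in Theorem~\ref{thm:main} contains a strong immersion of a graph obtained from $K_t$, for some $t\ge(1-\varepsilon)k$, by deleting the edges inside a set of at most $xk$ vertices.
\end{theorem}

Theorem~\ref{thm:main} also sharpens the passage from minimum degree to chromatic number.

\begin{corollary}\label{cor:transfer}
Let $0\le x<1$, and suppose that minimum degree $(1+x+o(1))t$ forces an immersion of $K_t$. Then every graph $G$ with $\alpha(G)=o(\sqrt t)$ and no immersion of $K_t$ satisfies $\chi(G)\le\bigl(\frac1{1-x^2}+o(1)\bigr)t$.
\end{corollary}

Indeed, we may assume that $k=\chi(G)\ge t$. A $k$-critical induced subgraph then has minimum degree at most $(1+x+o(1))k$, and Theorem~\ref{thm:main} applies to it. Under the same hypothesis, Kempe chains give the factor $1+x/2$.

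These results fall short of Conjecture~\ref{conj:AKL}, even asymptotically: the quadratic term remains, and we obtain nothing for critical graphs of minimum degree at least $2k$.

We use three earlier ideas. The division of the colours according to how often they occur around a vertex of small degree also underlies the proofs in \cite{Dahlke,DW}. Menger's theorem was applied to the edges at an independent set by Bustamante \cite{Bus}. Colourful sets go back to Holroyd \cite{Hol}. The new ingredient is that a separator arising in such an application of Menger's theorem is itself colourful.

\medskip
\noindent\textbf{Notation.} All graphs are finite and simple. We write $\chi(G)$, $\alpha(G)$, $\delta(G)$ for the chromatic number, independence number, and minimum degree of $G$, and $N(v)$, $d_G(v)$ for the neighbourhood and degree of a vertex. A \emph{$k$-colouring} is a proper colouring with colours from $\{1,\dots,k\}$, not all of which need be used. The empty graph has a $0$-colouring.

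\section{A Menger-type theorem for colourful sets}

The results of this section need no assumption on the independence number.

\begin{definition}
A set $W\subseteq V(G)$ is \emph{$k$-colourful} in $G$ if $G$ has a $k$-colouring and every $k$-colouring of $G$ uses all $k$ colours on $W$. In that case $\chi(G)=k$ and $|W|\ge k$.

Given a $k$-colouring, a vertex $c\in W$ is \emph{single} if its colour class $A$ satisfies $A\cap W=\{c\}$. A path is an \emph{$A$-path} if each of its edges has an end in $A$. A \emph{fan} at $c$ is a family of $A$-paths from $c$ to distinct vertices of $W\setminus\{c\}$, with no internal vertices in $W$, any two of which meet only in $A$.
\end{definition}

Since $A$ is independent, the paths of a fan are pairwise edge-disjoint. Kempe chains give a fan with $k-1$ paths at every single vertex, but one cannot prescribe which vertex of each colour they reach. Our aim is to find a colourful set in which the fans reach almost every vertex.

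\begin{lemma}\label{lem:separator}
Let $W$ be $k$-colourful in $G$, and let $c$ be single in some $k$-colouring, with colour class $A$. If $S\subseteq V(G)\setminus A$ meets every $A$-path from $c$ to $W\setminus\{c\}$, then $S$ is $(k-1)$-colourful in $G-A$.
\end{lemma}

\begin{proof}
The graph $G-A$ has a $(k-1)$-colouring. Suppose that some such colouring does not use the colour $i$ on $S$, and extend it to $G$ by giving $A$ the colour $k$. Let $Q$ be the component containing $c$ of the subgraph induced by the colours $i$ and $k$. Every path in $Q$ is an $A$-path avoiding $S$, so $V(Q)\cap W=\{c\}$. Exchanging the two colours on $Q$ gives a $k$-colouring of $G$ that does not use the colour $k$ on $W$, a contradiction.
\end{proof}

We use the following form of Menger's theorem. It is the max-flow min-cut theorem with infinite capacities on the vertices of $A$ and unit capacities on all other vertices.

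\begin{theorem}[Menger]\label{thm:menger}
Let $A$ and $Z$ be disjoint vertex sets of a graph, and let $c\in A$. The maximum number of $c$--$Z$ paths, any two of which meet only in $A$, equals the minimum size of a vertex set that is disjoint from $A$ and meets every $c$--$Z$ path.
\end{theorem}

If no fan at $c$ reaches almost all of $W$, we can therefore give up one colour in exchange for a much smaller colourful set. This cannot happen often.

\begin{theorem}\label{thm:fans}
Let $G$ be a $k$-critical graph with a vertex $v$ of degree $k-1+r$, and let $\Lambda\ge2$. Then there are an induced subgraph $G'$ of $G$, an integer $k'$, and a $k'$-colourful set $W$ in $G'$ such that
\begin{enumerate}
\item $k-1-r/(\Lambda-1)\le k'\le k-1$ and $k'\le|W|\le k'+r$;
\item in every $k'$-colouring of $G'$, every single vertex has a fan with at least $|W|-\Lambda$ paths;
\item every $w\in W$ satisfies $d_{G'}(w)\ge|W|-\Lambda$.
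\end{enumerate}
\end{theorem}

\begin{proof}
Consider the triples $(G',k',W)$ in which $G'$ is an induced subgraph of $G-v$ and $W$ is $k'$-colourful in $G'$. Since $G$ is $k$-critical, $(G-v,k-1,N(v))$ is one of them. Choose a triple that minimises $|W|-\Lambda k'$, and put $j=k-1-k'\ge0$. Comparison with $(G-v,k-1,N(v))$ gives
\[
 0\le |W|-k'\le r-(\Lambda-1)j,
\]
which proves (1).

Let $c$ be single in a $k'$-colouring of $G'$, with colour class $A$. Suppose that $S\subseteq V(G')\setminus A$ meets every $A$-path from $c$ to $W\setminus\{c\}$. By Lemma~\ref{lem:separator}, $(G'-A,k'-1,S)$ is one of our triples, so minimality gives $|S|\ge|W|-\Lambda$. Apply Theorem~\ref{thm:menger} to the spanning subgraph of $G'$ formed by the edges with an end in $A$, and stop each path at its first vertex in $W\setminus\{c\}$. This proves (2).

Finally, let $w\in W$. By minimality, $W\setminus\{w\}$ is not $k'$-colourful, so $w$ is single in some $k'$-colouring of $G'$. The paths of a fan at $w$ start with distinct edges, so (3) follows from (2).
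\end{proof}

\section{Sharing the fans and proof of the main theorem}

An edge can belong to the fans of two single vertices, one for each of its ends. We shall therefore let each fan use only about half of its edges, and serve only about half of $W$. We need three tools for this. The first two are standard.

\begin{theorem}[Hoeffding \cite{Hoe}]\label{thm:hoeffding}
Let $X$ be a sum of independent random variables taking values in intervals of lengths $b_1,\dots,b_n$, and let $u>0$. Then each of the events $X\ge\mathbb EX+u$ and $X\le\mathbb EX-u$ has probability at most $\exp(-2u^2/\sum_i b_i^2)$.
\end{theorem}

\begin{theorem}[Pippenger, Spencer \cite{PS}; see \cite{Kahn} for this form]\label{thm:PS}
For every $h$ and every $\eta>0$ there are $\beta>0$ and $D_0$ with the following property. Let $D\ge D_0$, and consider an $h$-uniform hypergraph in which every vertex lies in at most $D$ edges and any two vertices lie in at most $\beta D$ common edges. Then its edges can be partitioned into at most $(1+\eta)D$ matchings.
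\end{theorem}

The third tool supplies a small number of missing paths.

\begin{lemma}\label{lem:repair}
Let $H$ be a graph, let $K\subseteq V(H)$, and let $q>0$. Call a pair of vertices \emph{missing} if it meets $K$ and is not an edge. Suppose that at most $q^2$ pairs are missing and that $|K|>4q+1$. Then there is a set $X$ of at most $4q+1$ vertices such that $H$ contains a strong immersion, with corner set $V(H)\setminus X$, that joins every pair of corners meeting $K$.
\end{lemma}

\begin{proof}
At most $2q$ vertices lie in more than $q$ missing pairs. Let $X$ consist of these vertices and a set $R$ of $\lfloor2q\rfloor+1$ further vertices of $K$. Join adjacent corners directly, and treat the missing pairs $uw$ of corners one at a time. Call $z\in R$ blocked at $u$ if $uz$ is missing or has already been used. Distinct vertices blocked at $u$ correspond to distinct missing pairs containing $u$, so there are at most $q$ of them. The same holds at $w$. Hence some $z\in R$ is blocked at neither, and we use the path $uzw$.
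\end{proof}

We shall also use that immersions compose, because every trail contains a path with the same ends. The composition of two strong immersions is strong.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:strong}]
Suppose that one of the theorems fails for some $\varepsilon\in(0,1)$. Then it has a sequence of counterexamples $(G,k,x)$ in which $\alpha:=\alpha(G)=o(\sqrt k)$; in particular, $k\to\infty$. All asymptotic notation refers to this sequence, and an event holds \emph{with high probability} if its probability tends to $1$. Passing to a subsequence, we may assume that $x$ converges. Its limit is less than $1$, since otherwise both conclusions are eventually trivial.

\medskip
\noindent\textit{Setup.}
Apply Theorem~\ref{thm:fans} to a vertex of minimum degree, with $\Lambda=\sqrt k$. As $r\le xk+1$, we obtain $G'$, $k'$, and $W$ with
\[
 k'=k-o(k),\qquad s:=|W|-k'\le xk+1,\qquad |W|\le2k .
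\]
We may assume that $s/k$ converges to some $\sigma$, so that $\sigma\le\lim x<1$.

Fix a $k'$-colouring of $G'$. Every colour appears on $W$, so at least $2k'-|W|=k'-s$ vertices are single. Let $K$ be a set of exactly $k'-s$ single vertices, which we call \emph{hubs}, and put $Y=W\setminus K$. Thus
\[
 |K|=(1-\sigma+o(1))k,\qquad |Y|=2s .
\]
Write $A_c$ for the colour class of a hub $c$. None of these classes meets $Y$.

For each hub $c$, fix a fan with at least $|W|-\Lambda$ paths, and let $W_c\subseteq W\setminus\{c\}$ be the set of their ends. For $w\in W_c$, let $\ell_c(w)\in A_c$ be the vertex preceding $w$ on its path. We call the edge $\ell_c(w)w$ \emph{designated}. Every vertex of $Y$ is incident with at most $|K|$ designated edges.

\medskip
\noindent\textit{Paths from the hubs.}

\begin{claim}
For each hub $c$, let $D_c$ be a random subset of $Y$ that contains each vertex independently with probability $1/2$. The sets belonging to different hubs may depend on one another. Then, with high probability, there are pairwise edge-disjoint paths in $G'$ joining all but $o(k^2)$ of the pairs
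\[
 cc'\quad(c,c'\in K,\ c\ne c')\qquad\text{and}\qquad cy\quad(c\in K,\ y\in D_c).
\]
These paths have no internal vertices in $W$, and each of their edges with an end in $Y$ is designated.
\end{claim}

\begin{proof}
Choose a uniformly random tournament on $K$, independently of the sets $D_c$. A vertex of $G'$ outside $A_c$ is \emph{available} to $c$ unless it lies in the class $A_{c'}$ of a hub $c'$ that beats $c$. Let $Z_c$ consist of those vertices of $W_c$ that lie in $D_c$ or are hubs beaten by $c$. All vertices of $Z_c$ are available to $c$.

For a hub $c$ and a set $J$ with $c\in J\subseteq A_c$, put
\[
 U(J)=\{w\in W_c:\ell_c(w)\notin J\}.
\]
The fan path to a vertex of $U(J)$ has an internal vertex outside $A_c$ with a neighbour in $J$ and a neighbour in $A_c\setminus J$. Choose one such vertex on each of these paths, without reference to the random choices. We obtain a set $C(J)$, disjoint from $W$, with $|C(J)|=|U(J)|\le2k$.

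Let $\eta=(\alpha/\sqrt k)^{1/4}=o(1)$. We show that, with high probability, all $c$ and $J$ satisfy
\begin{equation}\label{eq:half}
 |\{z\in C(J): z\text{ is available to }c\}|\ge\tfrac12|U(J)|-\eta k,
 \qquad
 |Z_c\cap U(J)|\le\tfrac12|U(J)|+\eta k .
\end{equation}
The first quantity has expectation at least $|U(J)|/2$ and is a sum of independent contributions, one from each colour class. A class contains at most $\alpha$ vertices of $C(J)$, so Theorem~\ref{thm:hoeffding} applies with $\sum b_i^2\le2\alpha k$. The second quantity is a sum of $|U(J)|$ independent indicators of mean $1/2$. Hence each inequality fails with probability at most $\exp(-\eta^2k/\alpha)\le\exp(-\sqrt k)$. There are at most $k2^\alpha=\exp(o(\sqrt k))$ choices of $c$ and $J$, so \eqref{eq:half} holds for all of them with high probability. Assume that it does.

Fix a hub $c$. Let $N_c$ be the graph whose vertices are those of $A_c\cup Z_c$ together with the vertices outside $W$ that are available to $c$. Its edges are the edges of $G'$ between these last vertices and $A_c$, and the edges $\ell_c(w)w$ with $w\in Z_c$. Suppose that $S\subseteq V(N_c)\setminus A_c$ meets every $c$--$Z_c$ path in $N_c$. Let $J$ be the set of vertices of $A_c$ reachable from $c$ in $N_c-S$. Then $S$ contains $Z_c\setminus U(J)$ and every vertex of $C(J)$ that is available to $c$. These two sets are disjoint, so \eqref{eq:half} gives $|S|\ge|Z_c|-2\eta k$.

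By Theorem~\ref{thm:menger}, $N_c$ contains edge-disjoint paths from $c$ to all but at most $2\eta k$ vertices of $Z_c$. They have no internal vertices in $W$, as the vertices of $Z_c$ have degree one in $N_c$. Every edge of $N_c$ joins $A_c$ to a vertex available to $c$. An edge of both $N_c$ and $N_{c'}$, where $c\ne c'$, would therefore require that neither of $c,c'$ beats the other. Hence the paths of different hubs are edge-disjoint as well. At most $|K|(2\eta k+\Lambda)=o(k^2)$ of the required pairs are not joined.
\end{proof}

To obtain Theorem~\ref{thm:strong}, let all the sets $D_c$ be equal to one random set $T$. With high probability $|T|=s+o(k)$, so that $|K\cup T|=k-o(k)$. The claim gives a strong immersion of a graph on $K\cup T$ in which only $o(k^2)$ pairs meeting $K$ are not edges. Apply Lemma~\ref{lem:repair} with $q=o(k)$, and discard $o(k)$ further corners so that at most $xk$ remain in $T$. This yields the conclusion of Theorem~\ref{thm:strong}.

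For Theorem~\ref{thm:main}, it suffices to find a clique immersion of order $(g(\sigma)-o(1))k$, because $g$ is continuous and decreasing. If $\sigma=0$, the corners in $K$ of the immersion just constructed will do. Henceforth, we assume $0<\sigma<1$.

\medskip
\noindent\textit{Choosing the remaining corners.}
Put $\mu=g(\sigma)-1+\sigma$. Then $\mu>0$ and $\mu^2=(\sigma-\mu)(1-\sigma)$, so $\mu<\sigma$. Define
\[
 \tau=\frac{\mu}{2\sigma}\in(0,\tfrac12),\qquad p=\frac{1/2-\tau}{1-\tau}\in(0,1).
\]
The equation for $\mu$ can then be written as
\begin{equation}\label{eq:balance}
 \frac{\mu\tau}{1-\tau}=p(1-\sigma).
\end{equation}

Let $T$ contain each vertex of $Y$ independently with probability $\tau$. With high probability, $|T|=(\mu+o(1))k$. Independently of $T$ and of one another, declare the pairs $cy$ with $c\in K$ and $y\in Y$ to be \emph{links} with probability $p$. Put
\[
 D_c=T\cup\{y\in Y: cy\text{ is a link}\}.
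\]
Since $\tau+(1-\tau)p=1/2$, the claim applies. With high probability it joins all but $o(k^2)$ of the pairs in $K\cup T$ that meet $K$, and all but $o(k^2)$ of the links. It remains to join the pairs inside $T$. For this we use the paths belonging to the links $cz$ with $z\in Y\setminus T$.

\medskip
\noindent\textit{Bridges.}
By Theorem~\ref{thm:fans}(3), every $y\in Y$ is incident with at least $|W|-\Lambda-|K|=2s-\Lambda$ edges of $G'$ that are not designated. None of these edges is used in the claim. Orient those with both ends in $Y$ so that the in-degree and out-degree of each vertex differ by at most one, and orient the others away from $Y$. Every $y\in Y$ then has out-degree at least $s-o(k)$, which exceeds $m:=\lfloor\mu k\rfloor$ for large $k$. Keep exactly $m$ outgoing edges at each $y\in Y$. For $u\in V(G')$, let $R_u$ be the set of $y\in Y$ with a kept edge from $y$ to $u$. These sets do not depend on the random choices.

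Call $u$ \emph{large} if $|R_u|\ge k^{1/3}$. Since $|V(G')|\le\alpha k$, at most $\alpha k^{4/3}=o(k^2)$ kept edges end at vertices that are not large. By Theorem~\ref{thm:hoeffding} and a union bound, with high probability every large $u$ satisfies
\[
 \bigl||R_u\cap T|-\tau|R_u|\bigr|\le k^{-1/12}|R_u| .
\]
As $\tau<1/2$, we may then choose a uniformly random injection $R_u\cap T\to R_u\setminus T$ for each large $u$, independently of one another and of the links. If this injection sends $y$ to $z$, we call the path $yuz$ a \emph{bridge} from $y$ to $z$. The bridges are edge-disjoint from one another and from the paths of the claim.

With high probability, the following statements hold, with error terms that are uniform over all vertices.
\begin{enumerate}
\item[(a)] There are $(\mu^2+o(1))k^2$ bridges, and each vertex of $T$ starts at most $m$ of them.
\item[(b)] Each vertex of $Y\setminus T$ ends at most $(p(1-\sigma)+o(1))k$ bridges.
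\item[(c)] For distinct $z,z'\in Y$, there are $(p^2(1-\sigma)+o(1))k$ hubs $c$ such that $cz$ and $cz'$ are links.
\item[(d)] For each hub $c$, at most $(p\mu^2+o(1))k^2$ bridges end at a vertex $z$ for which $cz$ is a link.
\end{enumerate}
Here (a) holds because all but $o(k^2)$ of the $m|T|$ kept edges leaving vertices of $T$ start a bridge. Given $T$, the number in (b) is a sum of at most $m$ independent indicators of mean $\tau/(1-\tau)+o(1)$, so (b) follows from \eqref{eq:balance} and Theorem~\ref{thm:hoeffding}. The number in (c) is binomial. Given the bridges, the number in (d) is a sum of at most $2k$ independent variables in $[0,k]$, and its expectation is $p$ times the number of bridges. In each of (b)--(d), Theorem~\ref{thm:hoeffding} allows a union bound over the $O(k^2)$ choices of vertices.

Fix an outcome for which all the events considered since the choice of $T$ hold. Call a link \emph{realised} if one of the paths of the claim joins its ends.

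\medskip
\noindent\textit{Assigning paths.}
A \emph{route} is a set
\[
 \{yy',\ B,\ B',\ cz,\ cz'\},
\]
where $y,y'\in T$ are distinct, $z,z'\in Y\setminus T$ are distinct, $B$ is a bridge from $y$ to $z$, $B'$ is a bridge from $y'$ to $z'$, and $cz,cz'$ are links. We regard the routes as the edges of a $5$-uniform hypergraph whose vertices are the pairs inside $T$, the bridges, and the links. A route is determined by its two bridges and its hub. Put
\[
 D=\mu^2p^2(1-\sigma)k^3 .
\]
Every vertex of the hypergraph lies in at most $(1+o(1))D$ routes:
\begin{itemize}
\item for a pair $yy'$, there are at most $m^2$ choices of the bridges, and (c) bounds the choices of the hub;
\item for a bridge, (a) bounds the choices of the other bridge, and (c) those of the hub;
\item for a link $cz$, (b) bounds the choices of the bridge ending at $z$, and (d) those of the other bridge.
\end{itemize}
Any two vertices lie in $O(k^2)=o(D)$ common routes. Indeed, two bridges leave only the hub to be chosen. A bridge and a pair leave $O(k)$ choices each for the other bridge and the hub. A bridge and a link leave only the other bridge. Finally, a link together with a pair or a second link leaves $O(k)$ choices for each bridge.

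By (a) and (b), only $O(k^3)$ pairs of bridges have a common start or a common end. Hence, by (a) and (c), the number of routes is $(\frac12+o(1))\mu^2k^2D$. Only $o(k^2)$ links are not realised, and deleting the routes that contain them removes $o(k^2D)$ routes. Apply Theorem~\ref{thm:PS} to the remaining routes and take a largest matching of the partition. It consists of at least
\[
 \bigl(\tfrac12-o(1)\bigr)\mu^2k^2=\binom{|T|}{2}-o(k^2)
\]
pairwise disjoint routes.

For each route in this matching, follow $B$ from $y$ to $z$, then the paths realising $zc$ and $cz'$, and then $B'$ backwards to $y'$. The resulting trails are pairwise edge-disjoint and join distinct pairs inside $T$. Since $z,z'\notin T$, they are also edge-disjoint from the paths of the claim that have both ends in $K\cup T$.

Thus $G$ contains an immersion of a graph on $K\cup T$ with only $o(k^2)$ non-edges. Apply Lemma~\ref{lem:repair} to this graph, with its whole vertex set in the role of $K$. We obtain a clique immersion of order
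\[
 |K|+|T|-o(k)=(1-\sigma+\mu-o(1))k=(g(\sigma)-o(1))k .
\]
This contradicts the choice of the sequence and completes the proof.
\end{proof}

\begin{remark}
The quadratic loss arises in one place. With $\tau=1/2$, the hubs serve $k-o(k)$ corners, but no links are left for joining the corners in $Y$ to one another. We do not know how to join them without lowering $\tau$.
\end{remark}

\end{document}
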